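\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,algorithm,cite}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}[1][Proof]{\par\textbf{#1:} }{\hfill$\Box$\par}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
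\allowdisplaybreaks

\begin{document}
\title{Two-Stage Phase-Only Interference Nulling: The Sharp Threshold for Reconfigurable Intelligent Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reconfigurable intelligent surfaces allow a wireless network to reshape its own channel. One attractive use is to cancel all cross links among $K$ transmitter--receiver pairs. The elements of a passive surface control only phases, however, which makes it hard to tell how many are needed. Simulations by Jiang and Yu place a phase transition at $2K(K-1)$ elements. This paper proves that transition for Rayleigh fading. Below it, nulling is almost surely impossible. With $(2+\epsilon)K(K-1)$ elements and large $K$, the surface can with high probability synthesize every channel matrix in a ball whose radius has the largest possible order. The residual interference power then has no spurious local minima, and a two-stage algorithm of beamsteering and zero-forcing converges from every starting point in polynomial time. When the direct links are $\eta\gg K$ times stronger in amplitude than a path through one element, the threshold moves to $(2/\sqrt{\pi})\eta K$. The same analysis shows that interference-free constant-envelope precoding has its threshold at two antennas per user. The rate loss caused by quantized phases is also bounded.
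\end{abstract}

\section{Introduction}\label{sec:intro}

A reconfigurable intelligent surface (RIS) is an array of passive elements, each of which reflects the incident signal with an adjustable phase \cite{WuZhang}. Because it acts on the channel itself, it can give gains that coding cannot. A generic $K$-user interference channel has $K/2$ degrees of freedom \cite{CJ}, whereas a surface that removes the cross links leaves $K$ parallel channels. Removing them means solving $K(K-1)$ complex linear equations in unknowns of modulus one. The unknowns range over a torus, so neither a rank condition nor convex duality decides whether a solution exists. Two questions therefore arise: (i) how many elements make the equations solvable, and (ii) whether a solution can then be found efficiently.

Interference nulling with an RIS was studied in \cite{JiangYu,Bafghi,Wang1,Wang2}. In \cite{JiangYu}, Jiang and Yu proved that sufficiently many elements null line-of-sight interference when the direct paths are blocked. They also proposed an alternating projection algorithm with a local convergence guarantee. In their simulations it succeeds once the number of elements slightly exceeds $2K(K-1)$, the point at which real unknowns and real equations balance. In \cite{Bafghi}, it was shown that $K(K-1)$ active elements suffice, and that passive surfaces approach $K$ degrees of freedom as their size grows without bound. In \cite{Wang1}, convex geometry and extreme-value statistics led to an element count of the form $\max\{2L,(\sqrt L+c)\eta+L\}$ for $L$ cross links of relative strength $\eta$. In \cite{Wang2}, necessary and sufficient conditions of the common order $K\max(K,\eta)$ were given for a two-way channel. To our knowledge, though, it has not been proved that $2+\epsilon$ phases per cross link suffice for the exact unit-modulus equations of the cascaded channel, or that any efficient algorithm works at this size.

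The same equations appear in constant-envelope precoding, where a base station varies only the phase sent by each antenna. In \cite{ML1}, the set of signals that one user can receive was described. In \cite{ML2}, the multi-user interference was shown to become arbitrarily small when the array grows and the number of users is fixed. In \cite{Sedaghat}, the regime of proportionally many users was treated by the non-rigorous replica method. These results do not establish how many antennas per user make the interference exactly zero.

Phase-only hardware is also central to millimeter wave systems. In \cite{ALH}, Alkhateeb, Leus, and Heath divided multi-user precoding into two stages. Phase shifters first steer the beams without regard to interference. A digital zero-forcing stage then acts on the small effective channel that remains, and its performance is governed by the diagonal of an inverse Gram matrix. This design cannot be applied directly to an RIS, which has no digital layer.

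In this paper, we give a two-stage design for phase-only hardware that, like \cite{ALH}, works with an effective channel. Small phase rotations act through a real effective channel. Rotations that are zero-forced against this channel have no first-order effect, and at second order they attenuate the elements. They thus supply the amplitude control that the hardware lacks. The contributions are the following.
\begin{itemize}
\item Proving that, in Rayleigh fading with blocked or weak direct links, RIS interference nulling has a sharp threshold at $2K(K-1)$ elements. Above it, every pair also receives an array gain of the optimal order.
\item Showing that above the same threshold there are no spurious local minima, and giving an algorithm that converges linearly from every starting point.
\item Finding the sharp threshold for strong direct links, deriving the corresponding results for constant-envelope precoding, and bounding the loss due to phase quantization.
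\end{itemize}
Several tools come from other work. Subag \cite{Subag} used the fact that a spectral statistic can concentrate so strongly that it is controlled at all points of a landscape at once; Montanari and Subag \cite{MS} applied this to random equations on the sphere. Moving in the null space of the constraints is familiar from discrepancy theory \cite{LM}, and dimension counting at second-order critical points from low-rank semidefinite programming \cite{BVB}. Our random matrix estimates follow the methods of \cite{TseHanly,BaiZhou,GZ,LPRT}.

Section~\ref{sec:model} describes the two channel models, and Section~\ref{sec:form} states the nulling problem. The algorithm is given in Section~\ref{sec:alg} and analyzed for continuous phases in Section~\ref{sec:perf}. Section~\ref{sec:quant} treats quantized phases, and Section~\ref{sec:conc} concludes.

Our notation is as follows. Matrices and vectors are bold. The transpose, Hermitian transpose, and pseudo-inverse of $\m A$ are $\m A^\tp$, $\m A^*$, and $\m A^\dagger$, and its Frobenius and operator norms are $\|\m A\|_F$ and $\|\m A\|_\op$. For vectors, $\|\cdot\|$ is the Euclidean norm, $\circ$ is the entrywise product, and functions act entrywise. $\T$ is the complex unit circle, $\jj=\sqrt{-1}$, and $[N]=\{1,\dots,N\}$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one as $K\to\infty$, uniformly over the stated range of $N$.

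\section{System Model}\label{sec:model}

Consider $K\ge2$ single-antenna transmitter--receiver pairs and a surface with $N$ elements. For a configuration $\m x\in\T^N$, the receivers observe
\begin{equation}
\m y=\sqrt{\snr}\,\m H(\m x)\m s+\m n,\qquad
\m H(\m x)=\m D+\m G\diag(\m x)\m F=\m D+\sum_{n=1}^N x_n\m g_n\m f_n^\tp ,
\end{equation}
where the symbols $\m s$ and the noise $\m n$ are independent $\mathcal{CN}(\m 0,\m I)$ vectors. The $N\times K$ matrix $\m F$, with rows $\m f_n^\tp$, links the transmitters to the surface. The $K\times N$ matrix $\m G$, with columns $\m g_n$, links the surface to the receivers. Both have i.i.d.\ $\mathcal{CN}(0,1)$ entries. The direct channel $\m D$ has i.i.d.\ $\mathcal{CN}(0,\eta^2)$ entries, where $\eta\ge0$ may depend on $K$ and $\eta=0$ means that the direct links are blocked. The three matrices are independent and are known to the controller of the surface. We call this the \emph{surface model}.

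Let $\Omega$ be the set of entries of $\m H(\m x)$ that we wish to prescribe, and let $L=|\Omega|$. We take $\Omega$ to be either the off-diagonal entries, so that $L=K(K-1)$, or all entries, so that $L=K^2$. In both cases $K^2\le2L$. Let $\m a_n\in\mathbb C^L$ list the entries of $\m g_n\m f_n^\tp$ in $\Omega$, and let $\m A=[\m a_1,\dots,\m a_N]$. Then $\m A\m x$ lists the entries of $\m H(\m x)-\m D$ in $\Omega$. The entries of $\m A$ are neither Gaussian nor independent.

In the \emph{constant-envelope model}, a base station with $N$ antennas sends $\m x\in\T^N$ to $K$ users, who observe
\begin{equation}\label{eq:ce}
\m y=\sqrt{\snr/N}\,\m G\m x+\m n .
\end{equation}
Here we set $\m A=\m G$ and $L=K$. This fits the notation above if $\m F$ is the all-ones column, so that $\m f_n=1$.

In both models the columns $\m a_n$ are i.i.d., their law is invariant under multiplication by a phase, and $\E[\m a_n\m a_n^*]=\m I$.

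\section{Problem Formulation}\label{sec:form}

Our goal is to choose the phases so that no interference remains. In the surface model, pair $k$ has the rate
\begin{equation}\label{eq:rate}
R_k(\m x)=\log_2\left(1+\frac{\snr\,|H_{kk}(\m x)|^2}{1+\snr\sum_{l\ne k}|H_{kl}(\m x)|^2}\right).
\end{equation}
\emph{Nulling} means making $\m H(\m x)$ diagonal. If moreover $\m H(\m x)=d\,\m I$ with $d>0$, every pair has the rate $\log_2(1+\snr\,d^2)$ and the network has $K$ degrees of freedom. In the constant-envelope model, the noiseless part of \eqref{eq:ce} should equal the vector of data symbols. Each of these tasks has the form
\begin{equation}\label{eq:prob}
\text{find }\m x\in\T^N\text{ such that }\m A\m x=\m b .
\end{equation}
We call the target $\m b\in\mathbb C^L$ \emph{reachable} if \eqref{eq:prob} has a solution. There are $N$ real unknowns and $2L$ real equations. This count rules out solutions for $N<2L$, but it does not provide any for $N>2L$. For example, $3x_1+x_2+x_3=0$ has no solution on $\T^3$. Earlier approaches to \eqref{eq:prob} fall into three groups.
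\begin{itemize}
\item \textbf{Relaxed Amplitudes} If the constraint $|x_n|=1$ is dropped or weakened to $|x_n|\le1$, the problem becomes linear or convex \cite{Bafghi}. The solutions then require elements that amplify or absorb, and they do not certify that a phase-only solution exists.
\item \textbf{Average-Case Estimates} Geometric and replica calculations \cite{Wang1,Wang2,Sedaghat} indicate how the required size and the residual interference scale. They do not come with a procedure that is guaranteed to solve \eqref{eq:prob}.
\item \textbf{Local Search} Alternating projection \cite{JiangYu} and projected gradient descent \cite{Tranter,Vu} work well in simulations. Their guarantees concern stationary points, or convergence from a point near a solution, and so leave open both existence and the presence of bad local minima.
\end{itemize}
We will show that a suitable local search cannot get stuck when $N\ge(2+\epsilon)L$. This answers the existence question and the algorithmic question together.

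\section{Two-Stage Phase-Only Nulling Algorithm}\label{sec:alg}

Rotating the phases of $\m x$ by a small $\m t\in\mathbb R^N$ gives
\begin{equation}\label{eq:expand}
\m A(\m x\circ e^{\jj\m t})=\m A\m x+\jj\m A(\m x\circ\m t)-\tfrac12\m A(\m x\circ\m t\circ\m t)+\cdots .
\end{equation}
The first-order term is described by the real $2L\times N$ \emph{effective channel} and its null space,
\begin{equation}
\overline{\m H}(\m x)=\sqrt2\begin{bmatrix}\re(\m A\diag(\m x))\\ \im(\m A\diag(\m x))\end{bmatrix},\qquad
\mathcal V(\m x)=\{\m t\in\mathbb R^N:\m A(\m x\circ\m t)=\m 0\}.
\end{equation}
The orthogonal projector onto $\mathcal V(\m x)$ is the zero-forcing matrix $\m I-\overline{\m H}^\dagger\overline{\m H}$. For a unit vector $\bxi\in\mathbb C^L$, define $\bmu,\bnu\in\mathbb R^N$ by
\begin{equation}\label{eq:munu}
\mu_n+\jj\nu_n=\bxi^*\m a_nx_n .
\end{equation}
This is the contribution of element $n$ in the direction $\bxi$.

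\begin{algorithm}[t]
\caption{Two-Stage Phase-Only Nulling}\label{alg}
\begin{algorithmic}
\State \textbf{Input:} $\m A$, $\m b$, any $\m x\in\T^N$. Set $\Gamma=12N$.
\While{$\m e=\m A\m x-\m b\ne\m 0$}
\State Set $\bxi=\m e/\|\m e\|$ and compute $\bmu,\bnu$ from \eqref{eq:munu}
\State \textbf{First stage:} Per-element beamsteering
\State \quad $\m x^{(1)}=\m x\circ e^{\jj\alpha_1\operatorname{sgn}(\bnu)}$ with $\alpha_1=\|\m e\|\,\|\bnu\|_1/(3\Gamma^2)$
\State \textbf{Second stage:} Zero-forcing on the effective channel
\State \quad Find a unit $\m t\in\mathcal V(\m x)$ that maximizes $\lambda=\sum_n\mu_nt_n^2$
\State \quad $\m x^{(2)}=\m x\circ e^{\jj\alpha_2\m t}$ with $\alpha_2=\max(\lambda,0)\sqrt{\|\m e\|/(2\Gamma^3)}$
\State Replace $\m x$ by whichever of $\m x^{(1)},\m x^{(2)}$ has the smaller residual
\EndWhile
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} works as follows. In the first stage, every element turns toward the phase that opposes the current residual, ignoring the other elements. This stops helping when all contributions are parallel or antiparallel to the residual, that is, when $\bnu\approx\m 0$. The second stage then uses a zero-forced rotation. By \eqref{eq:expand}, its leading effect is to scale element $n$ by $1-\alpha_2^2t_n^2/2$. It is chosen to attenuate the elements that reinforce the residual, which are those with $\mu_n>0$. An iteration requires one zero-forcing projection and one extreme eigenvector.

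For $\theta>0$, we call a pair $(\m x,\bxi)$ with $\|\bxi\|=1$ \emph{$\theta$-stalled} if neither stage can make progress:
\begin{equation}\label{eq:stall}
\|\bnu\|_1\le\theta N\qquad\text{and}\qquad\sum_n\mu_nt_n^2\le\theta\|\m t\|^2\ \text{ for all }\m t\in\mathcal V(\m x).
\end{equation}
We call a target $\m b$ \emph{$\theta$-regular} if $\re\bxi^*(\m A\m x-\m b)\le0$ for every $\theta$-stalled pair. The following deterministic lemma reduces the analysis to this property.

\begin{lemma}\label{lem:alg}
Let $N>2L$ and $0<\theta\le1$. Suppose that $\|\m A\m u\|\le\Gamma\|\m u\|_\infty$ for all $\m u\in\mathbb C^N$, that $\|\m b\|\le\Gamma$, and that $\m b$ is $\theta$-regular. Then the following hold.
\begin{enumerate}
\item Each iteration of Algorithm~\ref{alg} multiplies $\|\m e\|^2$ by at most $1-\theta^3/(4\Gamma^3)$, and the iterates converge to a solution of \eqref{eq:prob}.
\item For every Hermitian $\m W\succ0$, each critical point of $(\m A\m x-\m b)^*\m W(\m A\m x-\m b)$ on $\T^N$ either solves \eqref{eq:prob} or has a direction of strictly negative curvature.
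\end{enumerate}
\end{lemma}
\begin{pf}See Appendix~\ref{app:alg}.\end{pf}

The choice $\m W=\m I$ gives the residual interference power. The choice $\m W=(\m A\m A^*)^{-1}$ gives the squared distance from $\m x$ to the solution space of the linear equations, which is the quantity decreased by the alternating projections of \cite{JiangYu}.

\section{Performance Analysis with Infinite-Resolution Phase Shifters}\label{sec:perf}

The configuration reached by the algorithm depends on the channel in a complicated way. We therefore prove estimates that hold for all $\m x\in\T^N$ simultaneously. Two cases are studied: surfaces just above the counting bound, and surfaces much larger than it.

\subsection{Surfaces Near the Threshold}

The main result is that $2+\epsilon$ phases per complex equation are enough.

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ with the following property. Fix $0<\epsilon\le1$, put $\theta=c\epsilon^2$, and assume that
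\begin{enumerate}
\item $\m A$ follows the surface model or the constant-envelope model,
\item $N\ge(2+\epsilon)L$.
\end{enumerate}
Then, w.h.p., every target with $\|\m b\|\le\theta N$ is reachable. For all these targets, the objectives in Lemma~\ref{lem:alg} have no spurious local minima, and Algorithm~\ref{alg} attains $\|\m e\|\le\delta$ from every starting point within $O(\epsilon^{-6}N^3\log(N/\delta))$ iterations, for any $0<\delta\le1$.
\end{theorem}

\begin{pf}
We use two lemmas. The first says that, in any direction, the contributions of the elements are substantial and are not concentrated on a few of them.

\begin{lemma}\label{lem:norm}
There is an absolute constant $c_0\in(0,1)$ such that, for $N\ge2L$, w.h.p.\ all unit vectors $\bxi$ satisfy
\begin{enumerate}
\item $\sum_{n\in S}|\bxi^*\m a_n|\le12N(|S|/N)^{1/4}$ for every $S\subseteq[N]$,
\item $\|\m A^*\bxi\|_1\ge c_0N$.
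\end{enumerate}
Moreover, for every $\gamma>0$ there is $C_\gamma$ such that, for $N\ge C_\gamma L$, w.h.p.\ all unit vectors $\bxi$ satisfy
\begin{enumerate}\setcounter{enumi}{2}
\item $\|\m A^*\bxi\|_1\ge N\,\E|\bxi^*\m a_1|-\gamma N$.
\end{enumerate}
\end{lemma}
\begin{pf}See Appendix~\ref{app:norm}.\end{pf}

The second lemma says that, at every configuration, zero-forcing can give any chosen set of elements more power than the others. The matrix $\m Q$ in it is the covariance of a weighted zero-forced rotation.

\begin{lemma}\label{lem:zf}
Fix $\epsilon,\delta_0\in(0,1]$ and $C_0\ge3$, and let $(2+\epsilon)L\le N\le C_0L$. W.h.p., the following holds for every $\m x\in\T^N$ and every $S\subseteq[N]$. Put $\sigma_n=2$ for $n\in S$ and $\sigma_n=1$ otherwise. There are a number $r\in[0,3/\epsilon]$ and a real symmetric matrix $\m 0\preceq\m Q\preceq2\m I$, with range in $\mathcal V(\m x)$, such that
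\begin{equation}\label{eq:zf}
\sum_{n=1}^N\left|Q_{nn}-\frac{\sigma_n}{1+\sigma_nr}\right|\le\delta_0N .
\end{equation}
\end{lemma}
\begin{pf}See Appendix~\ref{app:zf}.\end{pf}

Define $\theta$, $C_0$, and $\delta_0$ by
\begin{equation}\label{eq:const}
\theta=\frac{c_0\epsilon^2}{700},\qquad 12\left(\frac{2}{C_0}\right)^{1/4}=\frac{c_0}{8},\qquad 36\,\delta_0^{1/8}=\frac{c_0\epsilon^2}{224}.
\end{equation}
We work on the event where parts 1 and 2 of Lemma~\ref{lem:norm} hold and, if $N\le C_0L$, Lemma~\ref{lem:zf} holds as well. Part 1 with $S=[N]$ gives $\|\m A\m u\|\le12N\|\m u\|_\infty$. We claim that every $\theta$-stalled pair satisfies
\begin{equation}\label{eq:claim}
\re\bxi^*\m A\m x=\sum_n\mu_n\le-\theta N .
\end{equation}
The claim makes every $\m b$ with $\|\m b\|\le\theta N$ a $\theta$-regular target, so the theorem will follow from Lemma~\ref{lem:alg}.

Take a $\theta$-stalled pair, and let $m_+=\sum_n\max(\mu_n,0)$. The first condition in \eqref{eq:stall} gives
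\begin{equation}\label{eq:l1}
2m_+-\sum_n\mu_n=\|\bmu\|_1\ge\|\m A^*\bxi\|_1-\theta N .
\end{equation}
At most $2L$ indices have $\mu_n>\theta$. Otherwise the $2L$ real equations defining $\mathcal V(\m x)$ would have a nonzero solution supported on those indices, contrary to the second condition in \eqref{eq:stall}. Part 1 of Lemma~\ref{lem:norm} therefore gives
\begin{equation}\label{eq:count}
m_+\le\theta N+12N(2L/N)^{1/4}.
\end{equation}

Suppose now that \eqref{eq:claim} fails. Then \eqref{eq:l1} and part 2 of Lemma~\ref{lem:norm} imply
\begin{equation}\label{eq:mplus}
m_+\ge(c_0-2\theta)N/2\ge c_0N/4 .
\end{equation}
If $N>C_0L$, this contradicts \eqref{eq:count}, because $\theta<c_0/8$.

If $N\le C_0L$, apply Lemma~\ref{lem:zf} with $S=\{n:\mu_n>0\}$, and write $q_n=\sigma_n/(1+\sigma_nr)$. These numbers equal $q_+=2/(1+2r)$ on $S$ and $q_-=1/(1+r)\le1$ elsewhere. Since $r\le3/\epsilon$,
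\[
q_+-q_-=\frac{1}{(1+r)(1+2r)}\ge\frac{\epsilon^2}{28}.
\]
By \eqref{eq:mplus} and the failure of \eqref{eq:claim},
\begin{equation}\label{eq:mainterm}
\sum_n\mu_nq_n=(q_+-q_-)m_++q_-\sum_n\mu_n\ge\left(\frac{c_0\epsilon^2}{112}-\theta\right)N .
\end{equation}
We have $|Q_{nn}-q_n|\le2$ for all $n$. By \eqref{eq:zf}, this difference exceeds $\sqrt{\delta_0}$ for at most $\sqrt{\delta_0}N$ indices. Applying part 1 of Lemma~\ref{lem:norm} to $[N]$ and to these indices yields
\begin{equation}\label{eq:errterm}
\sum_n|\mu_n|\,|Q_{nn}-q_n|\le12\sqrt{\delta_0}\,N+24\,\delta_0^{1/8}N\le\frac{c_0\epsilon^2}{224}N .
\end{equation}
On the other hand, $\m Q$ is a sum of matrices $\m t\m t^\tp$ with $\m t\in\mathcal V(\m x)$. Hence \eqref{eq:stall} gives $\sum_n\mu_nQ_{nn}\le\theta\tr\m Q\le2\theta N$. Together with \eqref{eq:mainterm} and \eqref{eq:errterm}, this forces $3\theta\ge c_0\epsilon^2/224$, which contradicts \eqref{eq:const}. This proves \eqref{eq:claim}.
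\end{pf}

The ball in Theorem~\ref{th:main} is reachable as a whole, so the target may be chosen after the channel is known. Its radius has the optimal order, because $\|\m A\m x\|\le12N$ for all $\m x$. The next proposition gives the limits in the other direction.

\begin{proposition}\label{prop:conv}
In either model, let $\m b$ be independent of $(\m G,\m F)$.
\begin{enumerate}
\item If $N<2L$, or if $N=2L$ and $\m b=\m 0$, then almost surely $\m b$ is not reachable.
\item Given $\m b$ with $\|\m b\|>\frac{\sqrt\pi}{2}N$, the probability that it is reachable is at most $N\big(\|\m b\|-\frac{\sqrt\pi}{2}N\big)^{-2}$.
\end{enumerate}
\end{proposition}
\begin{pf}See Appendix~\ref{app:conv}.\end{pf}

Combining the two results establishes the transition observed in \cite{JiangYu}.

\begin{corollary}\label{cor:weak}
Consider the surface model with $\eta=o(K)$, which includes blocked direct links, and fix $0<\epsilon\le1$.
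\begin{enumerate}
\item If $N<2K(K-1)$, nulling is almost surely impossible.
\item If $N\ge(2+\epsilon)K(K-1)$, then w.h.p.\ Algorithm~\ref{alg} converges to a configuration with $\m H(\m x)=d\,\m I$ and $d=c'\epsilon^2N/\sqrt K$, where $c'>0$ is an absolute constant.
\end{enumerate}
For arbitrary $\eta$, the conclusion of part 2 holds with $\epsilon=1$ whenever $N\ge CK\max(K,\eta)$, for an absolute constant $C$.
\end{corollary}
\begin{pf}See Appendix~\ref{app:cor}.\end{pf}

Thus, as soon as the threshold is passed by a fixed fraction, each pair obtains an interference-free link with power gain of order $N^2/K$. The reflected paths cannot give all pairs a gain of larger order even if interference is tolerated, since w.h.p.\ $\|\m G\diag(\m x)\m F\|_F\le12N$ for all $\m x$.

\subsection{Large-dimensional Regime}

When $N$ is much larger than $L$, the reachable radius can be found with its sharp constant. In the surface model, let $\m B$ denote the $K\times K$ matrix that has the entries of $\m b$ on $\Omega$ and zeros elsewhere.

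\begin{theorem}\label{th:large}
For each $0<\epsilon\le1/2$ there is $C(\epsilon)$ such that the following holds in either model when $N\ge C(\epsilon)L$. W.h.p., the hypotheses of Lemma~\ref{lem:alg} hold with $\theta=\epsilon/24$ for every target such that
\begin{enumerate}
\item $\|\m b\|\le\big(\frac{\sqrt\pi}{2}-\epsilon\big)N$,
\item in the surface model, $\|\m B\|_\op\le\epsilon N/4$.
\end{enumerate}
In particular, all these targets are reachable by Algorithm~\ref{alg}.
\end{theorem}

\begin{pf}
For a unit vector $\bxi$, arrange the conjugates of its entries in a matrix $\bXi$ such that $\bxi^*\m a_n=\m g_n^\tp\bXi\m f_n$. Then $\|\bXi\|_F=1$. Let $\m f$ be distributed as $\m f_n$, and put $\psi=\E\|\bXi\m f\|$. Given $\m f_n$, the variable $\bxi^*\m a_n$ is $\mathcal{CN}(0,\|\bXi\m f_n\|^2)$, so
\begin{equation}\label{eq:mean}
\E|\bxi^*\m a_n|=\tfrac{\sqrt\pi}{2}\,\psi,\qquad \tfrac{\sqrt\pi}{2}\le\psi\le1 .
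\end{equation}
For the bounds on $\psi$, note that $\psi=1$ in the constant-envelope model. In the surface model, $\|\bXi\m f\|^2$ is distributed as $\sum_is_i^2|f_i|^2$, where the singular values $s_i$ of $\bXi$ satisfy $\sum_is_i^2=1$. Both bounds then follow from concavity of the square root.

Choose $C(\epsilon)$ so that $24(2L/N)^{1/4}\le\epsilon/8$ and so that Lemma~\ref{lem:norm} applies with $\gamma=\epsilon/4$. The derivations of \eqref{eq:l1} and \eqref{eq:count} are valid for any $\theta$. Hence every $\theta$-stalled pair satisfies
\begin{equation}\label{eq:largestall}
\re\bxi^*\m A\m x\le3\theta N+24N(2L/N)^{1/4}-\|\m A^*\bxi\|_1\le\frac{\epsilon N}{2}-\frac{\sqrt\pi}{2}\psi N .
\end{equation}

Next we show that
\begin{equation}\label{eq:xib}
|\bxi^*\m b|\le\psi\|\m b\|+\epsilon N/4 .
\end{equation}
This is immediate in the constant-envelope model, or if $\m b=\m 0$. Otherwise, let $\m B_c$ be the entrywise conjugate of $\m B$, so that $\bxi^*\m b=\E[(\m B_c\m f)^*\bXi\m f]$. The variable $\|\m B_c\m f\|^2$ has mean $\|\m b\|^2$. Its variance is the sum of the fourth powers of the singular values of $\m B$, which is at most $\|\m B\|_\op^2\|\m b\|^2$. Therefore
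\[
\E\big(\|\m B_c\m f\|-\|\m b\|\big)^2\le\frac{\E\big(\|\m B_c\m f\|^2-\|\m b\|^2\big)^2}{\|\m b\|^2}\le\|\m B\|_\op^2 .
\]
Since $\E\|\bXi\m f\|^2=1$, the Cauchy--Schwarz inequality gives
\[
|\bxi^*\m b|\le\E\big[\|\m B_c\m f\|\,\|\bXi\m f\|\big]\le\psi\|\m b\|+\|\m B\|_\op ,
\]
which proves \eqref{eq:xib}.

Adding \eqref{eq:largestall} and \eqref{eq:xib}, we obtain $\re\bxi^*(\m A\m x-\m b)\le\epsilon N(3/4-\psi)<0$. So $\m b$ is $\theta$-regular. The remaining hypotheses of Lemma~\ref{lem:alg} follow from part 1 of Lemma~\ref{lem:norm}.
\end{pf}

By Proposition~\ref{prop:conv}, the constant $\sqrt\pi/2$ cannot be increased. This determines the threshold for strong direct links and the array gain of a large surface.

\begin{corollary}\label{cor:strong}
Consider the surface model and fix $0<\epsilon<1$.
\begin{enumerate}
\item Let $\eta/K\to\infty$. If $N\ge(1+\epsilon)\frac{2}{\sqrt\pi}\eta K$, then w.h.p.\ $\m H(\m x)=d\,\m I$ is attainable with $d$ of order $N/\sqrt K$. If $N\le(1-\epsilon)\frac{2}{\sqrt\pi}\eta K$, then w.h.p.\ nulling is impossible.
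\item Let $N/K^2\to\infty$ and $\eta K=o(N)$. Then w.h.p.\ $\m H(\m x)=d\,\m I$ is attainable for $d^2=(1-\epsilon)\frac{\pi}{4}\frac{N^2}{K}$ and is not attainable for $d^2=(1+\epsilon)\frac{\pi}{4}\frac{N^2}{K}$.
\end{enumerate}
\end{corollary}
\begin{pf}See Appendix~\ref{app:cor}.\end{pf}

For the constant-envelope model, the results give a threshold of two antennas per user.

\begin{corollary}\label{cor:ce}
Consider the constant-envelope model, and fix $0<\epsilon\le1$. If $N\ge(2+\epsilon)K$, then w.h.p.\ every symbol vector $\m u$ with $\|\m u\|^2\le c^2\epsilon^4N\,\snr$ can be delivered without interference, that is, with $\m y=\m u+\m n$. If $N/K\to\infty$, the factor $c^2\epsilon^4$ can be replaced by any constant below $\pi/4$. If $N<2K$, a symbol vector drawn independently of the channel almost surely cannot be delivered in this way.
\end{corollary}
\begin{pf}
Apply Theorems~\ref{th:main} and~\ref{th:large} and Proposition~\ref{prop:conv} to $\m b=\sqrt{N/\snr}\,\m u$.
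\end{pf}

Taking the targets to be multiples of the $K$ coordinate vectors gives $K$ phase-only beams, each of which serves one user and exactly nulls the others. In Rayleigh fading with $N\ge(2+\epsilon)K$, the zero-forcing that \cite{ALH} performs digitally can therefore be performed by the phase shifters alone.

\section{Rate Loss with Quantized Phases}\label{sec:quant}

We now restrict each element to the $2^q$-th roots of unity, with $q\ge2$. The next theorem compares the resulting rates with the interference-free rate.

\begin{theorem}\label{th:quant}
Let $\kappa=\cos(\pi2^{-q})$ and $d>0$. In the surface model with $\Omega$ consisting of all entries, assume that
\begin{enumerate}
\item the target $\kappa^{-1}(d\,\m I-\m D)$ is reachable,
\item $\|\m A\|_F^2\le2NK^2$.
\end{enumerate}
Then some configuration $\hat{\m x}$ with $q$-bit phases has an average rate loss
\begin{equation}
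\log_2(1+\snr\,d^2)-\frac1K\sum_{k=1}^KR_k(\hat{\m x})\le2\log_2\Big(1+\sin(\pi2^{-q})\sqrt{2NK\,\snr}\Big).
\end{equation}
\end{theorem}
\begin{pf}See Appendix~\ref{app:quant}.\end{pf}

The first assumption is supplied by Theorem~\ref{th:main} or Theorem~\ref{th:large}. The second holds w.h.p.\ by Chebyshev's inequality, since $\E\|\m a_n\|^2=K^2$ and $\E\|\m a_n\|^4\le4K^4$. Using $\sin y\le y$ gives the following design rule.

\begin{corollary}
Under the assumptions of Theorem~\ref{th:quant}, the average rate loss is at most $2\log_2(1+\gamma)$, for $\gamma>0$, whenever
\begin{equation}
q\ge\tfrac12\log_2(2NK\,\snr)+\log_2(\pi/\gamma).
\end{equation}
\end{corollary}

One extra bit per element thus covers each $6$ dB of SNR. This is the counterpart for phase resolution of the feedback scaling in \cite{ALH}.

\section{Conclusions}\label{sec:conc}

This paper showed that phase-only interference nulling in Rayleigh fading becomes possible, and computationally tractable, at two phases per complex equation. For an RIS with blocked or weak direct links, this places the threshold at $2K(K-1)$ elements to leading order. For strong direct links the threshold is $(2/\sqrt\pi)\eta K$, and for constant-envelope precoding it is two antennas per user. The proofs rest on a zero-forcing stage that converts phase freedom into amplitude control at every configuration. The results are asymptotic in $K$. Neither the constant $c$ nor the iteration count has been optimized, and we report no simulations. When $\eta$ is comparable to $K$, only the order of the threshold is determined. Its constant in that range, and the extension to Rician and line-of-sight channels, remain open.

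\appendices

\section{}\label{app:alg}
\begin{pf}[Proof of Lemma~\ref{lem:alg}]
The hypotheses give $\sum_n|\mu_n+\jj\nu_n|\le\Gamma$ and $E:=\|\m e\|\le2\Gamma$. If an update changes $\m A\m x$ by $\boldsymbol\Delta$, the new squared residual is $E^2+2E\re\bxi^*\boldsymbol\Delta+\|\boldsymbol\Delta\|^2$. For real $y$ we use
\[
|e^{\jj y}-1|\le|y|,\qquad|e^{\jj y}-1-\jj y|\le y^2/2,\qquad|e^{\jj y}-1-\jj y+y^2/2|\le|y|^3/6 .
\]

In the first stage, $\|\boldsymbol\Delta\|\le\Gamma\alpha_1$ and $\re\bxi^*\boldsymbol\Delta\le-\alpha_1\|\bnu\|_1+\Gamma\alpha_1^2/2$. The new squared residual is at most
\[
E^2-2E\alpha_1\|\bnu\|_1+3\Gamma^2\alpha_1^2=E^2\left(1-\frac{\|\bnu\|_1^2}{3\Gamma^2}\right).
\]

In the second stage, suppose that $\lambda>0$. Since $\m A(\m x\circ\m t)=\m 0$ and $\|\m t\|_\infty\le1$, we have $\|\boldsymbol\Delta\|\le\Gamma\alpha_2^2/2$ and $\re\bxi^*\boldsymbol\Delta\le-\lambda\alpha_2^2/2+\Gamma\alpha_2^3/6$. From $E\le2\Gamma$ and $\lambda\le\Gamma$ we get $\Gamma\alpha_2\le\lambda$ and $\Gamma^2\alpha_2^2\le\lambda E/2$. The new squared residual is at most
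\[
E^2-E\lambda\alpha_2^2+\frac{E\Gamma\alpha_2^3}{3}+\frac{\Gamma^2\alpha_2^4}{4}\le E^2-\frac{E\lambda\alpha_2^2}{2}=E^2\left(1-\frac{\lambda^3}{4\Gamma^3}\right).
\]

Because $\re\bxi^*\m e=E>0$ and $\m b$ is $\theta$-regular, the pair $(\m x,\bxi)$ is not $\theta$-stalled. So $\|\bnu\|_1>\theta N$ or $\lambda>\theta$, and either case gives the stated contraction. The step sizes obey $\alpha_1\le E/(3\Gamma)$ and $\alpha_2\le\sqrt{E/(2\Gamma)}$, so they are summable over the iterations. The iterates therefore converge, and their limit has zero residual.

For part 2, suppose that $\m e\ne\m 0$ and take $\bxi=\m W\m e/\|\m W\m e\|$. Then $\re\bxi^*\m e>0$, so again the pair is not $\theta$-stalled. Along the curve $\alpha\mapsto\m x\circ e^{\jj\alpha\m t}$, the first derivative of the objective at $\alpha=0$ is $-2\|\m W\m e\|\sum_n\nu_nt_n$. At a critical point, therefore, $\bnu=\m 0$, and some unit $\m t\in\mathcal V(\m x)$ has $\sum_n\mu_nt_n^2>\theta$. For this $\m t$, the second derivative is $-2\|\m W\m e\|\sum_n\mu_nt_n^2<0$.
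\end{pf}

\section{}\label{app:norm}
This appendix and the following ones use four standard facts \cite{BLM,Vershynin}.
\begin{itemize}
\item[(F1)] Let $\phi$ be a real function of i.i.d.\ $\mathcal{CN}(0,1)$ variables. If $\phi$ is $\Lambda$-Lipschitz, then $\mathbb P(\phi\ge\E\phi+u)\le e^{-u^2/\Lambda^2}$ for $u\ge0$. If $\phi$ is a polynomial in the real and imaginary parts, then $\operatorname{Var}\phi\le\frac12\E\|\nabla\phi\|^2$.
\item[(F2)] If $Z$ is a function of independent inputs and $Z_n$ does not depend on the $n$th input, then $\operatorname{Var}Z\le\sum_n\E(Z-Z_n)^2$.
\item[(F3)] The unit sphere of $\mathbb C^L$ has an $h$-net with at most $(1+2/h)^{2L}$ points.
\item[(F4)] An $m\times n$ matrix of i.i.d.\ $\mathcal{CN}(0,1)$ entries has operator norm at most $\sqrt2(\sqrt m+\sqrt n+u)$ with probability at least $1-2e^{-u^2/2}$.
\end{itemize}

\begin{pf}[Proof of Lemma~\ref{lem:norm}]
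\emph{Part 1.} In the surface model $N\ge K^2$. By (F4) and Chebyshev's inequality, w.h.p.\ $\|\m F\|_\op\le3\sqrt N$ and $\sum_n\|\m f_n\|^4\le3NK^2$. By the Cauchy--Schwarz inequality, every $S$ of size $m$ then satisfies
\begin{equation}\label{eq:Fbound}
K\sum_{n\in S}\|\m f_n\|^2\le\sqrt3\,N^2(m/N)^{1/2}.
\end{equation}
In the constant-envelope model, $\|\m F\|_\op=\sqrt N$ and \eqref{eq:Fbound} holds trivially. Condition on such an $\m F$.

The sum in part 1 is at most the largest value of $\|\m A\m u\|$ over vectors $\m u$ supported on $S$ with $\|\m u\|_\infty\le1$. The unit disc lies in the square with corners $\pm1\pm\jj$. By convexity, this largest value is at most $\sqrt2$ times the maximum over the $4^m$ vectors whose entries on $S$ are $(\pm1\pm\jj)/\sqrt2$.

For each of these vectors, $\|\m A\m u\|\le\phi(\m G):=\|\m G\diag(\m u)\m F\|_F$. The function $\phi$ is $3\sqrt N$-Lipschitz, and $\E\phi^2$ is the left side of \eqref{eq:Fbound}. By (F1),
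\[
\phi\le\big(3^{1/4}+3\sqrt5\big)N(m/N)^{1/4}
\]
except with probability $e^{-5\sqrt{mN}}$. The number of pairs $(S,\m u)$ with $|S|=m$ is at most $(4eN/m)^m\le e^{3.4\sqrt{mN}}$, where we used $\ln y\le\sqrt y$. Summing over $m\ge1$, the failure probability is at most $Ne^{-1.6\sqrt N}$. Finally, $\sqrt2(3^{1/4}+3\sqrt5)<12$.

In particular, on this event the map $\bxi\mapsto\|\m A^*\bxi\|_1$ is $12N$-Lipschitz.

\emph{Part 2.} Fix a unit $\bxi$ and put $X_n=\bxi^*\m a_n$. A $\mathcal{CN}(0,1)$ variable $Z$ has $\E|Z|^{-3/2}<3.7$. In the surface model, $X_n$ is distributed as $Z(\sum_is_i^2|f_i|^2)^{1/2}$, with $Z,f_1,f_2,\dots$ i.i.d.\ $\mathcal{CN}(0,1)$ and $\sum_is_i^2=1$. Convexity of $y\mapsto y^{-3/4}$ gives $\E|X_n|^{-3/2}\le3.7^2<14$. The same bound holds in the constant-envelope model, where $X_n$ is distributed as $Z$. Since $e^{-y}\le y^{-3/2}$ for $y>0$, Markov's inequality gives, for $\beta>0$,
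\[
\mathbb P\Big(\sum_n|X_n|\le N/\beta\Big)\le e^N\big(\E e^{-\beta|X_1|}\big)^N\le\big(14e\,\beta^{-3/2}\big)^N .
\]
Take $\beta=4\cdot10^6$ and a net of mesh $1/(24\beta)$. As $2L\le N$, it has at most $(49\beta)^N$ points by (F3). The union bound is at most $(686e/2000)^N$, which tends to zero. By the Lipschitz property, all unit vectors then satisfy $\|\m A^*\bxi\|_1\ge N/(2\beta)$.

\emph{Part 3.} Since $\E|X_1|^2=1$, we have $\E e^{-\beta|X_1|}\le\exp(-\beta\E|X_1|+\beta^2/2)$ for $\beta>0$. Taking $\beta=\gamma/2$ yields
\[
\mathbb P\Big(\sum_n|X_n|\le N\E|X_1|-\gamma N/2\Big)\le e^{-\gamma^2N/8}.
\]
A net of mesh $\gamma/26$ has at most $(1+52/\gamma)^{2L}$ points, so the union bound tends to zero if $N/L$ is large enough. The map $\bxi\mapsto\|\m A^*\bxi\|_1-N\E|\bxi^*\m a_1|$ is $13N$-Lipschitz on the event of part 1. Passing from the net to the sphere therefore costs at most another $\gamma N/2$.
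\end{pf}

\section{}\label{app:zf}
\begin{pf}[Proof of Lemma~\ref{lem:zf}]
Put $\delta_1=\delta_0/20$ and $\tau=\epsilon\delta_1/3$. For given $(\m x,S)$, let $\bSig=\diag(\sigma_n)$ and $\m Y=\overline{\m H}(\m x)\bSig^{1/2}/\sqrt N$. Let $\bPi$ be the orthogonal projector onto the row space of $\m Y$, and define
\[
\m Q=\bSig^{1/2}(\m I-\bPi)\bSig^{1/2}.
\]
Then $\m 0\preceq\m Q\preceq2\m I$, $\overline{\m H}(\m x)\m Q=\m 0$, and $Q_{nn}=\sigma_n(1-\Pi_{nn})$. The projector is not a continuous function of $\m Y$, so we study its regularized version
\[
\bPi^\tau=\m Y^\tp\m R\m Y\preceq\bPi,\qquad\m R=(\m Y\m Y^\tp+\tau\m I)^{-1}.
\]
Set
\[
r=\frac{\E\tr\m R}{N},\qquad p_n=\frac{\sigma_nr}{1+\sigma_nr},\qquad T=\sum_n|\Pi^\tau_{nn}-p_n| .
\]
By phase invariance of the columns, $r$ depends on $S$ but not on $\m x$. Also $0\le T\le N$. All asymptotic estimates below are uniform in $(\m x,S)$.

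\emph{Step 1: the mean of $T$.} The columns $\overline{\m h}_n$ of $\overline{\m H}(\m x)$ are independent, with $\E[\overline{\m h}_n\overline{\m h}_n^\tp]=\m I$. Let $\m R_n$ be $\m R$ with the $n$th column of $\m Y$ removed, and let $r_n=\overline{\m h}_n^\tp\m R_n\overline{\m h}_n/N$. The Sherman--Morrison formula gives
\[
\Pi^\tau_{nn}=\frac{\sigma_nr_n}{1+\sigma_nr_n},\qquad0\le\tr\m R_n-\tr\m R\le\frac1\tau .
\]
Hence $|\Pi^\tau_{nn}-p_n|\le2|r_n-r|$, and (F2) gives $\operatorname{Var}(\tr\m R)\le N/\tau^2$.

Given $\m R_n$, the quadratic form $Nr_n$ has mean $\tr\m R_n$. Its gradient with respect to $\m a_n$ has norm at most $4\|\m a_n\|/\tau$. In the surface model, $\|\m a_n\|\le\|\m g_n\|\|\m f_n\|$, and the differential of $(\m g_n,\m f_n)\mapsto\m a_n$ has norm at most $(\|\m g_n\|^2+\|\m f_n\|^2)^{1/2}$. By (F1), the conditional variance of $Nr_n$ is at most $v/\tau^2$ with $v=16K^2(K+1)$. In the constant-envelope model the same holds with $v=8K$. Since $N\ge K^2$ in the first model and $N\ge2K$ in the second,
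\[
\E|r_n-r|\le\frac{\sqrt v+1+\sqrt N}{\tau N}=O(K^{-1/2}).
\]
Thus $\E T=o(N)$.

\emph{Step 2: the size of $r$.} The identity $\tr\bPi^\tau=2L-\tau\tr\m R$ gives
\begin{equation}\label{eq:trace}
\Big|\sum_np_n-2L+\tau Nr\Big|\le\E T .
\end{equation}
Since $p_n\ge r/(1+r)$, it follows that
\[
\frac{r}{1+r}\le\frac{2}{2+\epsilon}+o(1)\le\frac{3}{3+\epsilon}
\]
for large $K$. Hence $r\le3/\epsilon$ and $\tau r\le\delta_1$.

\emph{Step 3: a Lipschitz bound.} With $\widetilde{\m R}=(\m Y^\tp\m Y+\tau\m I)^{-1}$ we have $\bPi^\tau=\m I-\tau\widetilde{\m R}$, and so
\[
d\bPi^\tau=\tau\widetilde{\m R}\,(d\m Y^\tp\,\m Y+\m Y^\tp d\m Y)\,\widetilde{\m R}.
\]
Now $\|\tau\widetilde{\m R}\|_\op\le1$ and $\|\m Y\widetilde{\m R}\|_\op\le1/(2\sqrt\tau)$, so $\|d\bPi^\tau\|_F\le\|d\m Y\|_F/\sqrt\tau$. A change in $\bPi^\tau$ changes $T$ by at most $\sqrt N$ times its Frobenius norm. A change in $\m A\diag(\m x)$ changes $\m Y$ by at most $2/\sqrt N$ times its Frobenius norm. For fixed $S$, therefore, $T$ is a $(2/\sqrt\tau)$-Lipschitz function of $\m A\diag(\m x)$.

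\emph{Step 4: concentration.} Let $\mathcal E$ be the event that all $\m g_n$ and $\m f_n$ have norm at most $2\sqrt K$. By (F1), $\mathbb P(\mathcal E^c)\le2Ne^{-K}$, which tends to zero because $N\le C_0K^2$. Let $\widetilde T$ be the value of $T$ after each $\m g_n$ and $\m f_n$ is projected onto the ball of radius $2\sqrt K$, with the numbers $p_n$ unchanged. Then $\widetilde T=T$ on $\mathcal E$, and for large $K$,
\[
\E\widetilde T\le\E T+N\,\mathbb P(\mathcal E^c)\le2\delta_1N .
\]
The projections are $1$-Lipschitz. In the surface model, the map from the projected vectors to $\m A$ is $\sqrt{8K}$-Lipschitz. So $\widetilde T$ is a $\Lambda$-Lipschitz function of the Gaussian entries, with $\Lambda^2=32K/\tau$ in the surface model and $\Lambda^2=4/\tau$ in the constant-envelope model. By (F1),
\begin{equation}\label{eq:conc}
\mathbb P\big(\widetilde T>3\delta_1N\big)\le\exp\big(-\delta_1^2N^2/\Lambda^2\big).
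\end{equation}
In both models $N/\Lambda^2\to\infty$. The bound \eqref{eq:conc} thus decays faster than any exponential in $N$.

\emph{Step 5: all configurations.} Put $h=\delta_1\sqrt\tau/8$. Choose $\lceil\pi/h\rceil$ equally spaced phases for each element, so that every $\m x$ is within $h$ of a grid point in each coordinate. There are $(2\lceil\pi/h\rceil)^N$ pairs consisting of a grid point and a set $S$. By \eqref{eq:conc}, w.h.p.\ $\mathcal E$ holds and $T\le3\delta_1N$ for all these pairs. On $\mathcal E$ we have $\|\m a_n\|^2\le32L$, and so $\|\m A\|_F\le4N$. By Step 3, moving $\m x$ to a nearest grid point changes $T$ by at most $8hN/\sqrt\tau=\delta_1N$. Hence, w.h.p., $T\le4\delta_1N$ for all $(\m x,S)$.

\emph{Step 6: removing the regularization.} We have $\Pi_{nn}\ge\Pi^\tau_{nn}$ and $\tr\bPi\le2L$. Using \eqref{eq:trace} and $\E T\le\delta_1N$,
\begin{align*}
\sum_n|\Pi_{nn}-p_n|&\le\tr\bPi-\tr\bPi^\tau+T\le2L-\sum_np_n+2T\\
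&\le\tau Nr+\E T+2T\le10\,\delta_1N .
\end{align*}
Finally, $Q_{nn}-\sigma_n/(1+\sigma_nr)=\sigma_n(p_n-\Pi_{nn})$ and $\sigma_n\le2$, which gives \eqref{eq:zf}.
\end{pf}

\section{}\label{app:conv}
\begin{pf}[Proof of Proposition~\ref{prop:conv}]
For part 1, condition on $\m b$ and $\m F$. The equation $\m A\m x=\m b$ says that $\m G'=\m G\diag(\m x)$ belongs to the set $\mathcal S$ of matrices for which the prescribed entries of $\m G'\m F$ equal $\m b$. This set does not depend on $\m x$. Each row of $\m G'$ is subject to $L/K$ linear equations, which almost surely have rank $\min(L/K,N)$. So $\mathcal S$ is empty, or is an affine subspace of complex codimension $\rho=\min(L,KN)$.

The matrices $\m G$ for which $\m b$ is reachable form the image of $\mathcal S\times\T^N$ under the smooth map $(\m G',\m x)\mapsto\m G'\diag(\m x)^{-1}$. The domain has real dimension $2KN-2\rho+N$, which is less than $2KN$ when $N<2L$. The image then has Lebesgue measure zero, while $\m G$ has a density. If $\m b=\m 0$, we may fix $x_1=1$, which lowers the dimension by one and covers $N=2L$.

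For part 2, let $\bxi=\m b/\|\m b\|$. Reachability implies $\|\m b\|\le\sum_n|\bxi^*\m a_n|$. Given $\m b$, this sum has mean at most $\frac{\sqrt\pi}{2}N$ by \eqref{eq:mean}, and variance at most $N$. Chebyshev's inequality completes the proof.
\end{pf}

\section{}\label{app:cor}
W.h.p., the Frobenius norms of $\m D$ and of its off-diagonal part are both $(1+o(1))\eta K$, and by (F4) $\|\m D\|_\op\le5\eta\sqrt K$. For statements about $\m H(\m x)=d\,\m I$, we let $\Omega$ consist of all entries and use the target $\m B=d\,\m I-\m D$. It satisfies
\begin{equation}\label{eq:target}
\big|\,\|\m b\|-d\sqrt K\,\big|\le\|\m D\|_F,\qquad\|\m B\|_\op\le d+5\eta\sqrt K .
\end{equation}
For the impossibility of nulling, we let $\Omega$ consist of the off-diagonal entries and use the off-diagonal part of $-\m D$ as the target.

\begin{pf}[Proof of Corollary~\ref{cor:weak}]
Part 1 follows from part 1 of Proposition~\ref{prop:conv}. In part 2, $N\ge(2+\epsilon/2)K^2$ for large $K$. Apply Theorem~\ref{th:main} with $\epsilon/2$, so that $\theta=c\epsilon^2/4$, and take $d=\theta N/(2\sqrt K)$. By \eqref{eq:target}, the target has norm at most $\theta N$ provided that $\|\m D\|_F\le\theta N/2$. This holds w.h.p.\ when $\eta=o(K)$. For $\epsilon=1$, it also holds w.h.p.\ when $N\ge CK\max(K,\eta)$ with $C\ge3$ large enough.
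\end{pf}

\begin{pf}[Proof of Corollary~\ref{cor:strong}]
In the first statement of part 1, $N/K^2\to\infty$. Choose $\epsilon'\in(0,1/2]$ with $\frac{\sqrt\pi}{2(1+\epsilon)}\le\frac{\sqrt\pi}{2}-3\epsilon'$, and let $d=\epsilon'N/\sqrt K$. By \eqref{eq:target}, w.h.p.\ $\|\m b\|\le(\frac{\sqrt\pi}{2}-\epsilon')N$ and $\|\m B\|_\op=o(N)$. Theorem~\ref{th:large} then applies with $\epsilon'$. In the second statement, w.h.p.\ $\|\m b\|-\frac{\sqrt\pi}{2}N\ge\epsilon\eta K/2$, while $N\le2\eta K$. Part 2 of Proposition~\ref{prop:conv} bounds the probability of reachability by $8/(\epsilon^2\eta K)$, which tends to zero.

In part 2, \eqref{eq:target} gives $\|\m b\|=\big(\frac{\sqrt\pi}{2}\sqrt{1\mp\epsilon}+o(1)\big)N$ for the two values of $d$, and $\|\m B\|_\op=o(N)$. The two claims follow from Theorem~\ref{th:large} and Proposition~\ref{prop:conv}, respectively.
\end{pf}

\section{}\label{app:quant}
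\begin{pf}[Proof of Theorem~\ref{th:quant}]
Let $\m x$ reach the target $\kappa^{-1}(d\,\m I-\m D)$. The convex hull of the $2^q$-th roots of unity contains the disc of radius $\kappa$. We can therefore draw independent $q$-bit phases $\hat x_n$ with mean $\kappa x_n$, and each has variance $1-\kappa^2$. The matrix $\m Z=\m H(\hat{\m x})-d\,\m I$ has the entries of $\m A(\hat{\m x}-\kappa\m x)$, so $\E\|\m Z\|_F^2=(1-\kappa^2)\|\m A\|_F^2$. Fix an outcome with
\begin{equation}\label{eq:Z}
\|\m Z\|_F^2\le2NK^2\sin^2(\pi2^{-q}),
\end{equation}
and let $\m z_k^\tp$ be the $k$th row of $\m Z$.

The rate \eqref{eq:rate} equals $-\log_2$ of the minimum mean squared error of a linear estimate of $s_k$ from $y_k$. Use the estimate $\omega y_k$ with $\omega=\sqrt{\snr}\,d/(1+\snr\,d^2)$. Its error is
\[
\big[(1-\omega\sqrt{\snr}\,d)s_k-\omega n_k\big]-\omega\sqrt{\snr}\,\m z_k^\tp\m s .
\]
The bracket has standard deviation $(1+\snr\,d^2)^{-1/2}$, and $\omega$ is at most this number. The triangle inequality for standard deviations gives
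\[
R_k(\hat{\m x})\ge\log_2(1+\snr\,d^2)-2\log_2\big(1+\sqrt{\snr}\,\|\m z_k\|\big).
\]
Average over $k$, use the concavity of $y\mapsto\log(1+\sqrt y)$, and apply \eqref{eq:Z}.
\end{pf}

\end{document}
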